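\documentclass[aps,prl,a4paper,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}
\title{Residue of a heavy Fermi polaron in a one-dimensional trap at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quasiparticle residue $Z$, including its prefactor, of an infinitely heavy contact impurity in a large trapped one-dimensional Fermi gas. For $2N$ fermions and an impurity at the center of a harmonic trap, we obtain a closed formula for $\ln Z$ with an error $O(\ln N/N)$, uniformly over all repulsive and attractive couplings $\kappa$. It shows that $Z$ tends to one at fixed $\kappa$, that the orthogonality catastrophe occurs precisely when $\kappa^2\gg N/\ln N$, and that at strong repulsion $Z$ passes through a minimum of order $(\ln\kappa/\kappa)^{1/2}$. The same analysis gives the polaron energy up to $O(1/N)$. We then treat any smooth trap with two turning points and any impurity position inside the cloud. The residue is the product of Anderson's power law, a function of the phase shift common to all traps, and an explicit interference factor that depends on the trap through two numbers.
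\end{abstract}
\maketitle

An infinitely heavy impurity in an ideal Fermi gas is the simplest Fermi polaron \cite{review}. In a uniform gas its residue $Z$ vanishes as a power of the particle number, which is Anderson's orthogonality catastrophe (OC) \cite{anderson}. For a contact impurity the exponent was established rigorously, up to $o(1)$, by Gebert \cite{gebert15}, who used the product formula of Tanabe and Ohtaka \cite{tanabe}. Orso recently derived the exponent for an attractive mobile impurity of equal mass, leaving the prefactor at general coupling open \cite{orso}. Prefactors are known for form factors of translation-invariant integrable models at fixed coupling, where they involve the Barnes function and multiple integrals \cite{kitanine,shashi}. Less is known in confined systems, for which earlier studies include the dynamics after a quench \cite{sindona,fogarty} and the statistics of $Z$ in chaotic dots \cite{hentschel}. Yegovtsev \cite{yegovtsev} considered an impurity at the center of a one-dimensional harmonic trap. He expanded the levels at weak and strong coupling and evaluated $Z$ numerically. The data suggested that at fixed coupling $Z$ saturates at a nonzero value, after an initial decrease if the repulsion is strong, so that the coupling must grow with the particle number for the OC to appear \cite{yegovtsev,fogarty}. The limiting value, the required growth and the crossover between the two regimes were not determined.

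In this Letter, we answer these questions with a single formula, Eq.~\eqref{eq:main}, which holds uniformly in the coupling. First, we express $Z$ through averages of the level shifts, which are controlled by the Green's function at complex energy. Then we apply this to the harmonic trap, examine weak and strong coupling, and obtain the polaron energy. Finally, we remove the restrictions on the shape of the trap and the position of the impurity, Eq.~\eqref{eq:general}. To our knowledge, neither formula was known. Complete derivations, with error bounds, are given in the Supplemental Material.

\textit{Reduction to the level shifts} -- We consider $n$ polarized fermions of unit mass in a confining potential $V$. The single-particle Hamiltonians without and with the impurity are
\begin{equation}
h_0=-\frac{\hbar^2}{2}\partial_x^2+V(x),\qquad h=h_0+g\,\delta(x-x_0).
\end{equation}
Their levels $\lambda_0<\lambda_1<\dots$ and $\mu_0<\mu_1<\dots$ interlace. In terms of the eigenfunctions $\phi_j$ and $\psi_j$, the residue is $Z=|\det\langle\phi_j|\psi_l\rangle_{j,l<n}|^2$.

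The spectral shift function $\xi(\e)$ equals $\sgn g$ on the intervals between $\lambda_j$ and $\mu_j$ and vanishes elsewhere. Let $E_*$ separate the nonempty intervals with $j<n$ from those with $j\ge n$. Then
\begin{equation}
\label{eq:exact}
\begin{split}
-\ln Z&=\int_0^\infty u_-(t)\,u_+(t)\,\frac{dt}{t},\\
u_\pm(t)&=t\int_0^\infty \xi(E_*\pm\e)\,e^{-t\e}\,d\e .
\end{split}
\end{equation}
This is the product formula of Ref.~\cite{tanabe}, in the integral form of Ref.~\cite{gebert17}, after a Laplace transform. The intervals grow with $|g|$, so $Z$ decreases with $|g|$ for either sign of $g$.

The shift function is related to the Green's function $\cG(z)=\langle x_0|(h_0-z)^{-1}|x_0\rangle$ by
\begin{equation}
\label{eq:krein}
F(z)\equiv\ln\left[1+g\,\cG(z)\right]=\int\frac{\xi(\e)\,d\e}{\e-z}.
\end{equation}
For any bounded real $\xi$ with Cauchy transform $F$, taken with any additive constant, one has
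\begin{equation}
\label{eq:bound}
|u_\pm(t)|\le\frac{t}{2\pi}\int_{-\infty}^{\infty}|F(E_*+iy)|\,dy .
\end{equation}
We apply this bound to the difference between the true $\xi$ and simpler ones. The functions $u_\pm$ average $\xi$ over a window of width $1/t$. A window much wider than the level spacing sees only the free-space phase shift. A window much narrower than the Fermi energy sees only the linearized spectrum. The two ranges overlap, and Eq.~\eqref{eq:bound} controls the error of matching them. We never need the individual low-lying levels, for which the weak-coupling expansion fails. Time-domain treatments of the overlap go back to Ref.~\cite{hamann}, and the local Green's function was used for trapped fermions with a contact impurity in Ref.~\cite{dean}.

\textit{Harmonic trap at arbitrary coupling} -- Let $V=x^2/2$, $\hbar=1$, $x_0=0$, $g=\kappa$ and $n=2N$, as in Ref.~\cite{yegovtsev}. The Fermi momentum at the impurity is $2\sqrt N$. We define the phase shift, positive for repulsion, by
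\begin{equation}
\delta_F=\pi\nu=\arctan\frac{\kappa}{2\sqrt N}.
\end{equation}
Our first result is
\begin{equation}
\label{eq:main}
Z=B(\nu)\,\Omega(\delta_F)\,(4N)^{-\nu^2}
\exp\left[O\!\left(\frac{\nu^2\ln N}{N}\right)\right].
\end{equation}
Here $B(\nu)=G(1+\nu)G(1-\nu)$, where $G$ is the Barnes function, and
\begin{equation}
\label{eq:Omega}
\ln\Omega(\delta)=\int_0^{\delta}\left[\frac{s}{\pi}\tan s+\frac{4s^2}{\pi^2}\cot 2s\right]ds .
\end{equation}
Equation~\eqref{eq:main} holds for all real $\kappa$ and all $N\ge N_0$. Neither $N_0$ nor the constant in the error term depends on $\kappa$. The factor $B$ is familiar from Cauchy determinants with a constant shift \cite{kitanine,shashi}. The factor $\Omega$ accounts for the energy dependence of the phase shift throughout the Fermi sea and, for $\kappa<0$, for the bound state.

\textit{Weak and strong coupling} -- Since the error in Eq.~\eqref{eq:main} is proportional to $\nu^2$, the formula remains accurate when $Z$ is close to one. At any fixed $\kappa$, however large,
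\begin{equation}
\label{eq:fixed}
1-Z=\frac{\kappa^2(\ln 4N+\gamma_E)}{4\pi^2N}-\frac{\kappa^3}{24\pi N^{3/2}}
+O\!\left(\frac{\ln^2N}{N^2}\right),
\end{equation}
where $\gamma_E$ is Euler's constant. The saturation value suggested in Ref.~\cite{yegovtsev} is therefore exactly one.

The product $B\Omega$ is bounded above and tends to one as $\delta_F\to0$. Hence, if $\kappa$ varies with $N$,
\begin{equation}
\label{eq:threshold}
\frac{\kappa^2\ln N}{N}\to c\in[0,\infty]
\quad\Longrightarrow\quad Z\to e^{-c/4\pi^2}.
\end{equation}
The OC thus sets in at $|\kappa|\sim\sqrt{N/\ln N}$, where the phase shift is still small. It is absent at fixed $\kappa$ only because adding particles raises the Fermi momentum. If instead the trap is opened at fixed central density, $\delta_F$ stays fixed and the OC occurs for every $g\ne0$.

For infinite repulsion $\Omega(\pi/2)=\sqrt2$, so $Z\simeq B(\tfrac12)N^{-1/4}$ with $B(\tfrac12)\approx0.645$. This is close even to the exact value $2/\pi\approx0.637$ at $N=1$. For strong attraction, $-\kappa\gg\sqrt N\ln N$, we find $Z\simeq4B(\tfrac12)N^{1/4}/|\kappa|$. The nonmonotonic dependence on $N$ seen in Ref.~\cite{yegovtsev} also follows. As $\kappa\to+\infty$, the minimum of $Z$ over $N$ and its location are
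\begin{equation}
\label{eq:min}
Z_{\min}\simeq B(\tfrac12)\sqrt{\frac{8e\ln\kappa}{\pi\kappa}},\qquad
N_{\min}\simeq\left(\frac{\pi\kappa}{8\ln\kappa}\right)^2 .
\end{equation}

\textit{Energy of the polaron} -- The energy $E_{\rm pol}=\sum_{j<n}(\mu_j-\lambda_j)$ is the limit of $u_-(t)/t$ as $t\to0$. The same estimates give, again uniformly in $\kappa$,
\begin{equation}
\label{eq:energy}
E_{\rm pol}=2N\nu+\frac{\kappa\sqrt N}{\pi}
-\Big(\frac{\kappa^2}{2}+\nu\Big)\Big(\frac12-\nu\Big)+O\Big(\frac{|\nu|}{N}\Big).
\end{equation}
This is Fumi's integral \cite{mahan} at the central density, plus a term $-\nu(\frac12-\nu)$ of the type known from finite-size corrections in a box \cite{affleck}. It replaces the approximation of Ref.~\cite{yegovtsev}, which needs an adjustable cutoff. The limits $\kappa\to+\infty$ and $\kappa\to-\infty$ are $N$ and $-\kappa^2/2-N+\frac12$, and both agree with a direct count of the levels. (Equation (14) of Ref.~\cite{yegovtsev} omits the subtraction of the zero-point energy $\frac12$ of the lowest level.)

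\textit{General trap and impurity position} -- Now let $V$ be smooth, with $V\to\infty$ as $|x|\to\infty$. Suppose that $V(x)=E_F$ has exactly two solutions $x_L<x_R$, and that $V'\neq0$ at both. For $x_L<x_0<x_R$ and $p(x)=\sqrt{2[E_F-V(x)]}$, the action and the traversal time to the left of the impurity are
\begin{equation}
S_L=\int_{x_L}^{x_0}p\,dx,\qquad \tau_L=\int_{x_L}^{x_0}\frac{dx}{p}.
\end{equation}
The same integrals over $(x_0,x_R)$ define $S_R$ and $\tau_R$. We take $n\to\infty$ at fixed $V$ and $E_F$ by setting $\hbar=(S_L+S_R)/\pi n$. For a harmonic trap this is the previous limit in rescaled units. The relevant parameters are
\begin{equation}
\begin{gathered}
\tan\delta_F=\frac{g}{\hbar p(x_0)},\qquad \e_F=\frac{p(x_0)^2}{2},\\
\Delta=\frac{\pi\hbar}{\tau_L+\tau_R},\quad
\theta=\frac{2S_L}{\hbar},\quad r=\frac{\tau_L-\tau_R}{\tau_L+\tau_R},
\end{gathered}
\end{equation}
and $\nu=\delta_F/\pi$. Our second result is
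\begin{equation}
\label{eq:general}
Z=\Phi(\delta_F,\theta,r)\,\Omega(\delta_F)\left(\frac{\Delta}{4\e_F}\right)^{\nu^2}
\left[1+O(n^{-1/3})\right],
\end{equation}
uniformly for $\delta_F$ in compact subsets of $(-\pi/2,\pi/2)$ and $x_0$ in compact subsets of $(x_L,x_R)$.

The function $\Omega$ is again Eq.~\eqref{eq:Omega}, whatever the trap. To define $\Phi$, let $w_j$, $j\in\mathbb Z$, be the unique solution of
\begin{equation}
\label{eq:wj}
w_j=j+\tfrac12+\nu+\frac{(-1)^j}{\pi}\arcsin\left[\sin\delta_F\cos(\theta+\pi rw_j)\right].
\end{equation}
These numbers are the perturbed levels near $E_F$ in units of the spacing $\Delta$. Then
\begin{equation}
\label{eq:Phi}
\begin{split}
\ln\Phi=-\int_0^\infty\frac{dt}{t}\Big[&\sum_{j<0}\big(e^{tw_j}-e^{t(j+\frac12)}\big)\\
&\times\sum_{l\ge0}\big(e^{-t(l+\frac12)}-e^{-tw_l}\big)-\nu^2e^{-t}\Big].
\end{split}
\end{equation}
The function $\Phi$ is positive, continuous and $2\pi$-periodic in $\theta$, and it equals one at $\delta_F=0$. Together with the monotonicity in $|g|$, this extends the threshold to all these traps and all couplings: $Z\to0$ if and only if $\nu^2\ln n\to\infty$.

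When the two traversal times are equal, the integral can be done. With $\pi\eta=\arcsin(\sin\delta_F\cos\theta)$, $a=\nu+\eta$ and $b=\nu-\eta$,
\begin{equation}
\label{eq:Phi0}
\Phi(\delta_F,\theta,0)=2^{\nu^2}\,
\frac{B(\frac a2)B(\frac b2)B(\frac{1-a}2)B(\frac{1+b}2)}{B(\frac12)B(\frac12-\eta)} .
\end{equation}
At the center of a symmetric trap $\theta=\pi n$ and $\Phi=2^{\nu^2}B(\nu)$, in agreement with Eq.~\eqref{eq:main}.

For an off-center impurity in the harmonic trap, in oscillator units and with cloud radius $R=\sqrt{2n}$, we have $\Delta=1$, $2\e_F=R^2-x_0^2$, $r=\frac2\pi\arcsin(x_0/R)$ and $\theta=\pi n(1+r)+x_0\sqrt{2\e_F}$. For $|x_0|\ll R$, Eq.~\eqref{eq:Phi0} describes Friedel oscillations of the residue that persist as $n\to\infty$. For example, moving the impurity from the center by one eighth of a Fermi wavelength gives $\eta=0$ and $\Phi=B(\nu)$, which lowers $Z$ by the factor $2^{-\nu^2}$.

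\textit{Conclusions and outlook} -- We have obtained the residue of a trapped heavy polaron together with its prefactor. In the harmonic trap, one expression covers the range from the bound-state regime to infinite repulsion and locates the onset of the OC. In a general trap, the geometry enters only through $\Delta/\e_F$, $\theta$ and $r$. We do not expect the error $O(n^{-1/3})$ in Eq.~\eqref{eq:general} to be optimal. Impurities near the edge of the cloud, finite-range potentials and recoil are not covered. For the last two the perturbation no longer has rank one, and Eq.~\eqref{eq:exact} has to be replaced.

\onecolumngrid
\newpage
\begin{center}
\textbf{Supplemental Material:\\[2mm]
\large Residue of a heavy Fermi polaron in a one-dimensional trap at arbitrary coupling}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

Throughout, $C$ and $c$ are positive constants that may change from line to line. Logarithms and square roots are principal values.

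\section{Detailed derivation of Eqs.~\eqref{eq:exact}--\eqref{eq:bound}}

We use the following standard representation \cite{aronszajn}. A function $F$ that is analytic in the upper half-plane, has a bounded imaginary part there, and is extended by $F(\bar z)=\overline{F(z)}$, can be written as
\begin{equation}
\label{S:herglotz}
F(z)=\mathrm{const}+\int\xi(\e)\left[\frac1{\e-z}-\frac{\e}{1+\e^2}\right]d\e,
\qquad \pi\xi(\e)=\operatorname{Im}F(\e+i0).
\end{equation}
We call $F$ a Cauchy transform of $\xi$.

The function $\cG(z)=\sum_j\phi_j(x_0)^2/(\lambda_j-z)$ maps the upper half-plane into itself. So Eq.~\eqref{S:herglotz} applies to $\ln D$, where $D=1+g\cG$. A level with $\phi_j(x_0)=0$ has $\mu_j=\lambda_j$ and $\psi_j=\phi_j$, and drops out of all formulas. The remaining $\lambda_j$ and $\mu_j$ are the poles and zeros of $D$. On the real axis $D$ is monotonic between poles, and it is negative exactly between $\lambda_j$ and $\mu_j$. This identifies $\xi$ with the shift function of the main text. Since $D\to1$ as $z\to-\infty$ and $\xi$ has one sign, monotone convergence turns Eq.~\eqref{S:herglotz} into Eq.~\eqref{eq:krein}. Equivalently, $D(z)=\prod_j(\mu_j-z)/(\lambda_j-z)$.

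For completeness we recall the derivation of the product formula \cite{tanabe,gebert15}. For real eigenfunctions, the eigenvalue equations give $\langle\phi_j|\psi_l\rangle=g\phi_j(x_0)\psi_l(x_0)/(\mu_l-\lambda_j)$. The residues of $D$ and of $1/D=1-g\langle x_0|(h-z)^{-1}|x_0\rangle$ give
\begin{equation}
g\phi_j(x_0)^2=(\mu_j-\lambda_j)\prod_{l\ne j}\frac{\mu_l-\lambda_j}{\lambda_l-\lambda_j},\qquad
g\psi_j(x_0)^2=(\mu_j-\lambda_j)\prod_{l\ne j}\frac{\lambda_l-\mu_j}{\mu_l-\mu_j}.
\end{equation}
The squared Cauchy determinant of $1/(\mu_l-\lambda_j)$ cancels all factors with both indices below $n$. What is left is
\begin{equation}
Z=\prod_{j<n\le l}\frac{(\mu_l-\lambda_j)(\lambda_l-\mu_j)}{(\lambda_l-\lambda_j)(\mu_l-\mu_j)}
=\exp\left[-\int_{-\infty}^{E_*}d\e\int_{E_*}^\infty d\e'\,\frac{\xi(\e)\xi(\e')}{(\e'-\e)^2}\right].
\end{equation}
The integrand is nonnegative, so inserting $(\e'-\e)^{-2}=\int_0^\infty te^{-t(\e'-\e)}dt$ gives Eq.~\eqref{eq:exact}.

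To prove Eq.~\eqref{eq:bound}, take a smooth $\varphi$ with compact support in $(0,\infty)$ and set $f_\pm(y)=\int\varphi(t)e^{\mp ity}dt/2\pi$. Then $\int f_\pm\,dy=0$ and
\begin{equation}
\int\frac{f_\pm(y)\,dy}{\e-E_*-iy}=
\begin{cases}\pm\int\varphi(t)e^{-t|\e-E_*|}dt,&\pm(\e-E_*)>0,\\ 0,&\pm(\e-E_*)<0.\end{cases}
\end{equation}
Multiply Eq.~\eqref{S:herglotz} at $z=E_*+iy$ by $f_\pm(y)$ and integrate over $y$. The integrations can be exchanged, because the modulus of the kernel has an $\e$-integral of size $O(1+|\ln|y||)$. We obtain $\int F f_\pm\,dy=\pm\int\varphi\,u_\pm\,dt/t$. If $F$ is integrable along the line, then, since $\varphi$ is arbitrary, $u_\pm(t)=\pm(t/2\pi)\int F(E_*+iy)e^{\mp ity}dy$. This implies Eq.~\eqref{eq:bound}.

\section{Free-space contribution and the function $\Omega$}

In this section and the next we write $E=E_*$, measured from $V(x_0)$, and put $\kappa=g/\hbar$ and $k=\sqrt{2E}$. The phase $\delta=\pi\nu=\arctan(\kappa/k)$ is taken at this energy. All constants are independent of $\kappa$.

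Without the trap, Eq.~\eqref{eq:krein} becomes $F^\out(z)=\ln(1+i\kappa/\sqrt{2z})$ for $\operatorname{Im}z>0$. Its shift function is $\xi^\out(\e)=\pi^{-1}\arctan(\kappa/\sqrt{2\e})$ for $\e>0$. For $\e<0$ it vanishes, except that $\xi^\out=-1$ on $(-\kappa^2/2,0)$ if $\kappa<0$. The corresponding averages satisfy
\begin{equation}
\label{S:outbound}
|u^\out_\pm(t)-\nu|\le C|\nu|\min(1,1/Et).
\end{equation}
To see this, note that for $\e>E/2$ we have $|\xi^\out|\le C|\nu|$ and $|d\xi^\out/d\e|\le C|\nu|/E$. The region $\e<E/2$ contributes at most $C|\nu|(1+Et)e^{-Et/2}$. For $|\kappa|\ge k$ this is because $|\xi^\out|\le1\le4|\nu|$. For $|\kappa|\le k$ it is because $\int_{-\infty}^E|\xi^\out|\,d\e\le C|\nu|E$.

We claim that for $ET\ge1$
\begin{equation}
\label{S:A}
A(T)\equiv\int_0^Tu_-^\out u_+^\out\frac{dt}{t}=\nu^2L-\ln\Omega(\delta)+O\left(\frac{\nu^2}{ET}\right),
\qquad L=\ln(4ET)+\gamma_E .
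\end{equation}
By Eq.~\eqref{S:outbound}, $A-\nu^2L$ converges as $T\to\infty$ with the stated error. By scaling, the limit depends only on $\delta$, and we call it $-\ln\Omega(\delta)$. For $|\kappa|\le k$ we also have $|u_-^\out|\le C|\nu|Et$, so $\ln\Omega=O(\nu^2)$ as $\delta\to0$.

To find $\Omega$ we differentiate in $E$ at fixed $\kappa$. The definition of the averages gives $\partial_Eu^\out_\pm=\pm t(u^\out_\pm-\nu)$. An integration by parts gives $u^\out_+-u^\out_-=\int e^{-t|\e-E|}d\xi^\out(\e)$. Therefore
\begin{equation}
\label{S:dA}
\partial_EA=\nu\int_0^T(u_+^\out-u_-^\out)\,dt=\nu\int\frac{1-e^{-T|\e-E|}}{|\e-E|}\,d\xi^\out(\e).
\end{equation}
The measure $d\xi^\out$ has an atom $+\frac12$ at $\e=0$ and, if $\kappa<0$, an atom $-1$ at $\e=-\kappa^2/2$. For $\e=q^2/2>0$ it equals $-\kappa\,dq/[\pi(q^2+\kappa^2)]$. We use the elementary relations
\begin{equation}
\begin{gathered}
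\frac{k^2+\kappa^2}{(q^2+\kappa^2)|q^2-k^2|}=\frac1{|q^2-k^2|}-\frac{\sgn(q-k)}{q^2+\kappa^2},\\
\int_0^\infty\frac{1-e^{-T|q^2-k^2|/2}}{|q^2-k^2|}\,dq=\frac Lk+o(1),\qquad
\int_0^\infty\frac{\kappa\sgn(q-k)}{q^2+\kappa^2}\,dq=2\delta-\frac\pi2\sgn\kappa .
\end{gathered}
\end{equation}
For either sign of $\kappa$, the last integral in Eq.~\eqref{S:dA} then equals
\begin{equation}
\frac1{k^2}+\frac{4\nu-1}{k^2+\kappa^2}-\frac{2\kappa L}{\pi k(k^2+\kappa^2)}+o(1)
\end{equation}
as $T\to\infty$, locally uniformly in $E$. Since $E\partial_E\delta=-\frac12\sin\delta\cos\delta$, the terms proportional to $L$ cancel in the derivative of $A-\nu^2L$. We are left with
\begin{equation}
\label{S:dOmega}
-E\partial_E\ln\Omega=\frac\nu2\sin^2\delta+\nu^2\cos2\delta,
\qquad\text{that is,}\qquad
\frac{d\ln\Omega}{d\delta}=\nu\tan\delta+4\nu^2\cot2\delta .
\end{equation}
With $\Omega(0)=1$ this is Eq.~\eqref{eq:Omega}, and Eq.~\eqref{S:A} is proved.

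The integrand of Eq.~\eqref{eq:Omega} can be written as $\pi^{-2}[s(\pi-2s)\tan s+2s^2\cot s]$, which is bounded on $[0,\pi/2]$. Substituting $s\to\pi/2-s$ in the first term gives $\ln\Omega(\pi/2)=\pi^{-1}\int_0^{\pi/2}s\cot s\,ds=\frac12\ln2$. Moreover, $\ln[\Omega(-\delta)/\Omega(\delta)]=-\frac2\pi\int_0^\delta s\tan s\,ds$. Hence $\Omega(\delta)\simeq2\sqrt2\cos\delta$ as $\delta\to-\pi/2$.

\section{Harmonic trap}

\subsection{Derivation of Eq.~\eqref{eq:main}}

Let $\sigma=\sgn\kappa$. Choose $E=2N$ for $\sigma=1$ and $E=2N-1$ for $\sigma=-1$. Only the even levels move, and they cannot cross the odd ones. So $\xi$ vanishes on $(E-\frac12,E+\frac12)$. The known Green's function \cite{busch} and the reflection formula give
\begin{equation}
\cG(z)=\frac{\Gamma(\frac14-\frac z2)}{2\Gamma(\frac34-\frac z2)}=\frac{Q(z)}{K(z)},\qquad
Q=-\cot\pi\Big(\frac z2-\frac14\Big),\qquad
K=\frac{2\Gamma(\frac z2+\frac34)}{\Gamma(\frac z2+\frac14)} .
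\end{equation}
On the line $z=E+iy$, Stirling's formula gives $K=\sqrt{2z}\,[1+O(|z|^{-2})]$. On the same line $Q=\sigma\sech\pi y+i\tanh\pi y$, which has modulus one and approaches $Q_\infty=i\sgn y$ exponentially fast.

Write $\Lambda(Q,K)=\ln(1+\kappa Q/K)$, and consider the four functions
\begin{equation}
F=\Lambda(Q,K),\qquad F^\out=\Lambda(Q_\infty,\sqrt{2z}),\qquad
F^\inn=\Lambda(Q,k),\qquad F^\infty=\Lambda(Q_\infty,k).
\end{equation}
By Eq.~\eqref{S:herglotz} they are Cauchy transforms of $\xi$, $\xi^\out$, $\xi^\inn$ and the constant $\nu$. Here $\xi^\inn$ equals $\sigma$ between $2j+\frac12$ and $2j+\frac12+2\nu$ for all $j\in\mathbb Z$, and vanishes elsewhere. Summing geometric series, we find
\begin{equation}
\label{S:uin}
u^\inn_\pm(t)=e^{\mp(\nu-\sigma/2)t}\,\frac{\sinh\nu t}{\sinh t},\qquad
|u_\pm^\inn-\nu|\le C|\nu|\min(1,t).
\end{equation}

We now estimate $\mathcal R=F-F^\out-F^\inn+F^\infty$ on the line. It is the sum of $\Lambda(Q,K)-\Lambda(Q,\sqrt{2z})$ and a mixed second difference of $\Lambda$ in its two arguments. Interpolate linearly in $\ln(\kappa Q)$ and $\ln K$. Since $\operatorname{Re}(\kappa Q)\ge0$, for large $N$ the quantity $\zeta=\kappa Q/K$ stays in the region $|\arg\zeta|\le4\pi/5$, $|\zeta|\le2|\kappa|/k$. The first two derivatives of $\ln(1+\zeta)$ with respect to $\ln\zeta$ are $\zeta/(1+\zeta)$ and $\zeta/(1+\zeta)^2$. In this region both are bounded by $C\min(1,|\kappa|/k)\le C|\nu|$. This is the source of the uniformity in $\kappa$. The increments are
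\[
\ln\frac{K}{\sqrt{2z}}=O(|z|^{-2}),\qquad \ln\frac{Q}{Q_\infty}=O(e^{-\pi|y|}),\qquad \ln\frac{\sqrt{2z}}{k}=O(|y|/E).
\]
Hence $|\mathcal R|\le C|\nu|(|z|^{-2}+|y|e^{-\pi|y|}/E)$, and $\int|\mathcal R|\,dy\le C|\nu|/N$. Equation~\eqref{eq:bound} gives
\begin{equation}
\label{S:composite}
u_\pm=u_\pm^\out+u_\pm^\inn-\nu+O(|\nu|t/N).
\end{equation}

Set $T=\ln N$. Since $\xi$ has one sign and vanishes within $\frac12$ of $E$, the function $|u_\pm(t)|e^{t/2}/t$ is nonincreasing. Also $|u_\pm(1)|\le C|\nu|$ by Eq.~\eqref{S:composite}. The range $t>T$ therefore contributes $O(\nu^2\ln N/N)$ to Eq.~\eqref{eq:exact}. For $t\le T$,
\begin{equation}
u_-u_+=u_-^\out u_+^\out+u_-^\inn u_+^\inn-\nu^2+\sum_\pm(u_\mp^\out-\nu)(u_\pm^\inn-\nu)+O(\nu^2t/N).
\end{equation}
By Eqs.~\eqref{S:outbound} and \eqref{S:uin}, the last two terms also contribute $O(\nu^2\ln N/N)$. Thus
\begin{equation}
\label{S:sum}
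-\ln Z=A(T)+\int_0^T\left[\frac{\sinh^2\nu t}{\sinh^2t}-\nu^2\right]\frac{dt}t+O\left(\frac{\nu^2\ln N}N\right).
\end{equation}

For $|x|<1$ we have
\begin{equation}
\label{S:barnes}
-\ln B(x)=(1+\gamma_E)x^2+\sum_{m\ge2}\frac{\zeta_{\rm R}(2m-1)}{m}x^{2m}
=\int_0^\infty\left[\frac{\sinh^2xt}{\sinh^2t}-x^2e^{-2t}\right]\frac{dt}t ,
\end{equation}
where $\zeta_{\rm R}$ is the Riemann zeta function. The first equality is the Taylor series of the Barnes function. The second follows by expanding in $x$ and using $\sinh^{-2}t=4\sum_{d\ge1}d\,e^{-2dt}$. The integral in Eq.~\eqref{S:sum} is therefore $-\ln B(\nu)-\nu^2(\ln2T+\gamma_E)+O(\nu^2e^{-T})$. Adding Eq.~\eqref{S:A}, we obtain
\begin{equation}
-\ln Z=\nu^2\ln2E-\ln B(\nu)-\ln\Omega(\delta)+O(\nu^2\ln N/N).
\end{equation}
For $\kappa>0$ this is Eq.~\eqref{eq:main}. For $\kappa<0$ we must still replace $E=2N-1$ by $2N$. By Eq.~\eqref{S:dOmega}, the derivative of the three explicit terms with respect to $\ln E$ is $O(\nu^2\ln N)$. The replacement is thus within the error.

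\subsection{Derivation of Eqs.~\eqref{eq:fixed}, \eqref{eq:min} and \eqref{eq:energy}}

Equation~\eqref{eq:fixed} follows from Eqs.~\eqref{eq:main} and \eqref{S:barnes} and the expansion $\ln\Omega(\delta)=\delta^2/\pi^2+\delta^3/3\pi+O(\delta^4)$.

For the minimum, write $\delta_F=\pi/2-s$ and $s=v/\ln\kappa$, so that $4N=\kappa^2\tan^2s$. As $\kappa\to\infty$ with $v$ in a compact subset of $(0,\infty)$, Eq.~\eqref{eq:main} gives
\begin{equation}
-\ln Z=\frac12\ln\frac{\kappa v}{\ln\kappa}-\frac{2v}{\pi}-\ln\left[\sqrt2\,B(\tfrac12)\right]+o(1).
\end{equation}
The right side is largest at $v=\pi/4$, which gives Eq.~\eqref{eq:min}.

It remains to exclude other values of $N$. For all $N$ and all $\kappa>0$ we have $-\ln Z\le\nu^2\ln4N+C$. (For $N<N_0$ this follows from Eq.~\eqref{eq:exact}, since $\xi$ vanishes near $E$.) If $N\le\kappa$ or $s\ge\pi/4$, this bound is at most $\frac14\ln\kappa+C$. Otherwise we use $\nu^2\le\frac14-\frac s{2\pi}$ and $\ln4N\ge\ln\kappa$ to get $-\ln Z\le\frac12\ln(\kappa v/\ln\kappa)-v/2\pi+C$. This rules out small and large $v$.

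For the energy, divide Eq.~\eqref{S:composite} for $u_-$ by $t$ and let $t\to0$. Using Eq.~\eqref{S:uin},
\begin{equation}
E_{\rm pol}=\int_{-\infty}^E\xi^\out\,d\e+\nu\Big(\nu-\frac\sigma2\Big)+O\Big(\frac{|\nu|}N\Big),\qquad
\int_{-\infty}^E\xi^\out\,d\e=E\nu+\frac{\kappa k}{2\pi}-\frac{\kappa^2}2\Big(\frac12-\nu\Big).
\end{equation}
The second formula holds for both signs of $\kappa$. For $\kappa<0$, raising $E$ from $2N-1$ to $2N$ increases the integral by $\nu+O(|\nu|/N)$. Both signs therefore give Eq.~\eqref{eq:energy}.

\section{General trap}

In this section $\delta=\delta_F=\pi\nu$ and $\gamma=\tan\delta$. Constants may depend on $V$, on $E_F$ and on the compact sets containing $\delta$ and $x_0$. In particular, $|\nu|$ stays away from $\frac12$ and $|r|$ stays away from $1$. Both $\hbar$ and $\Delta$ are of order $1/n$.

\subsection{Levels near the Fermi energy}

For real $z$, let $\psi_L$ and $\psi_R$ solve $h_0\psi=z\psi$ and decay at $-\infty$ and $+\infty$, respectively. Define continuous angles at $x=x_0$ by
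\[
\tan\alpha_L=-\frac{\hbar\psi_L'}{p(x_0)\psi_L},\qquad \tan\alpha_R=\frac{\hbar\psi_R'}{p(x_0)\psi_R},
\]
with $\alpha_{L,R}\to-\pi/2$ as $z\to-\infty$. By Sturm's theory both are strictly increasing in $z$. The jump condition at the impurity is $\tan\alpha_L+\tan\alpha_R=2\gamma$. So $\mu_j$ is the unique solution of
\begin{equation}
\label{S:prufer}
\alpha_R+\Theta(\alpha_L)=j\pi,
\end{equation}
where $\Theta$ is the continuous function with $\tan\Theta(\alpha)=\tan\alpha-2\gamma$ and $\Theta(\pi/2)=\pi/2$. Its derivative $[\cos^2\alpha+(\sin\alpha-2\gamma\cos\alpha)^2]^{-1}$ lies between two positive constants.

We use the standard connection formula at a simple turning point, with its error bound \cite{olver}. Uniformly for $z$ near $E_F$, it states that inside the allowed region the decaying solution is proportional to $p^{-1/2}\cos(S/\hbar-\pi/4)$. Here $p$ is the momentum at energy $z$ and $S$ is the action measured from the turning point. The error in the solution and in $\hbar$ times its derivative is $O(\hbar)$ relative to the amplitude. No further condition on $V$ at infinity is needed. The decaying solution decreases outward in modulus throughout the forbidden region, so its admixture of the growing Airy solution is exponentially small.

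It follows that $\alpha_{L,R}=S_{L,R}(z)/\hbar-\pi/4+O(\hbar+|z-E_F|)$, where the multiple of $\pi$ is fixed by counting nodes. Put $z=E_F+\Delta w$ and use $dS_{L,R}/dz=\tau_{L,R}$. For $|w|\le c\hbar^{-1/2}$ we get $\alpha_{L,R}=\beta_{L,R}+O(\hbar(1+w^2))$, with
\begin{equation}
\beta_L=\frac\theta2-\frac\pi4+\frac\pi2(1+r)w,\qquad
\beta_R=\pi n-\frac\theta2-\frac\pi4+\frac\pi2(1-r)w .
\end{equation}

With $\beta$ in place of $\alpha$, the solutions of Eq.~\eqref{S:prufer} are the zeros of the numerator in
\begin{equation}
\label{S:Din}
D^\inn(w)\equiv1-\frac{2\gamma}{\tan\beta_L+\tan\beta_R}
=\frac{\cos(\pi w-\delta)+\sin\delta\cos(\theta+\pi rw)}{\cos\delta\,\cos\pi w}.
\end{equation}
These zeros are simple and satisfy Eq.~\eqref{eq:wj}. The right side of Eq.~\eqref{eq:wj} is a contraction, with constant $|r\sin\delta|<1$. So $w_j$ is unique, depends continuously on the parameters, and equals $j+\frac12$ at $\delta=0$. Since $\beta_R+\Theta(\beta_L)$ has slope at least $c$ in $w$, we conclude that for $|j|\le c\hbar^{-1/2}$
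\begin{equation}
\label{S:levels}
\frac{\mu_{n+j}-E_F}\Delta=w_j+O(\hbar(1+j^2)),\qquad
\frac{\lambda_{n+j}-E_F}\Delta=j+\frac12+O(\hbar(1+j^2)).
\end{equation}

By Eq.~\eqref{eq:wj}, $|w_j-j-\frac12-\nu|\le|\nu|$. The points $w_j$ and $j+\frac12$ thus lie below $\nu$ for $j<0$ and above $\nu$ for $j\ge0$, at a distance of at least $\frac12-|\nu|$. We choose $E_*=E_F+\nu\Delta$. Then $\xi$ vanishes within $c\Delta$ of $E_*$.

Let $\xi^\inn(w)$ equal $\sgn\delta$ between $j+\frac12$ and $w_j$, and zero elsewhere. Let $u^\inn_\pm$ be its averages around $w=\nu$. The product of the two sums in Eq.~\eqref{eq:Phi} is $u_-^\inn u_+^\inn$. Both $|u_\pm(t/\Delta)|$ and $|u^\inn_\pm(t)|$ are at most $e^{-ct}$. By Eq.~\eqref{S:levels}, the two shift functions differ near the $j$th level on a set of $w$ of measure $O(\hbar(1+j^2))$. For $|w|>c\hbar^{-1/2}$ they differ by at most $1\le C\hbar w^2$. Hence
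\begin{equation}
\label{S:inner}
u_\pm(t/\Delta)=u_\pm^\inn(t)+O\big(\hbar(1+t^{-2})\big).
\end{equation}

The first form in Eq.~\eqref{S:Din} shows that $\operatorname{Im}D^\inn$ has the sign of $\gamma$ in the upper half-plane. The second shows that on the real axis $D^\inn<0$ exactly between $j+\frac12$ and $w_j$. So $\ln D^\inn$ is a Cauchy transform of $\xi^\inn$. On the line $w=\nu+iy$ it is bounded, and it equals $\ln(1+i\gamma\sgn y)+O(e^{-\pi(1-|r|)|y|})$. The leading term is a Cauchy transform of the constant $\nu$, so Eq.~\eqref{eq:bound} gives
\begin{equation}
\label{S:smallt}
u_\pm^\inn(t)=\nu+O(t).
\end{equation}
The integrand of Eq.~\eqref{eq:Phi} is therefore bounded by $Ce^{-ct}$. This shows that $\Phi$ is well defined, positive and continuous.

\subsection{Green's function at complex energy}

We show that
\begin{equation}
\label{S:L1}
\int_{-\infty}^\infty|F-F^\out|(E_*+iy)\,dy=O(\hbar).
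\end{equation}
By conjugation it suffices to take $y>0$. Let $z=E_*+iy$, $\rho=\sqrt{1+y}$, $q(x)=\sqrt{2[z-V(x)]}$ and $q_0=q(x_0)$. Let $\chi$ be a smooth cutoff that equals one near $x_0$ and is supported inside $(x_L,x_R)$. On its support, $c\rho\le|q|\le C\rho$ and $\operatorname{Im}q\ge cy/\rho$. Define
\begin{equation}
f(x)=\frac{i}{\hbar\sqrt{q(x)q_0}}\exp\left[\frac i\hbar\sgn(x-x_0)\int_{x_0}^xq\,dx'\right],
\qquad |f|\le\frac C{\hbar\rho}\,e^{-cy|x-x_0|/\hbar\rho}.
\end{equation}
Direct differentiation gives $(h_0-z)\chi f=\delta(x-x_0)+\varrho$, with
\begin{equation}
\varrho=-\frac{\hbar^2}2\left[\chi\,q^{1/2}(q^{-1/2})''f+2\chi'f'+\chi''f\right],\qquad
\|\varrho\|_2\le\frac{C}{\sqrt{\hbar\rho y}}\left[\frac{\hbar^2}{\rho^2}+\hbar\rho\,e^{-cy/\hbar\rho}\right].
\end{equation}

Apply $(h_0-z)^{-1}$ and evaluate at $x_0$. The kernel $\langle x_0|(h_0-z)^{-1}|x\rangle$ has squared $L^2$ norm $\operatorname{Im}\cG/y$. The Cauchy--Schwarz inequality then gives, with $X=\hbar\rho|\cG(z)|$,
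\begin{equation}
\hbar\rho\left|\cG(z)-\frac i{\hbar q_0}\right|\le CX^{1/2}\,\omega(y),\qquad
\omega(y)=\frac{\hbar^2}{y\rho^2}+\frac{\hbar\rho}y\,e^{-cy/\hbar\rho}.
\end{equation}
For $y\ge M\hbar$, with $M$ a large fixed number, $\omega$ is small. The inequality implies $X\le C+C\omega X^{1/2}$, and hence $X\le C$.

Now $F^\out=\ln(1+ig/\hbar q_0)$, and $ig/\hbar q_0$ is bounded and has argument of modulus at most $3\pi/4$. Therefore $|F-F^\out|\le C\omega(y)$ for $y\ge M\hbar$, and $\int_{M\hbar}^\infty\omega\,dy=O(\hbar)$.

For $y\le M\hbar$ we use that $\xi$ vanishes within $c\Delta$ of $E_*$. Equation~\eqref{eq:krein} then gives $|F'|\le C/\hbar$. Since $F$ is bounded at $y=M\hbar$, it is bounded on the whole segment, and so is $F^\out$. This proves Eq.~\eqref{S:L1}. By Eq.~\eqref{eq:bound},
\begin{equation}
\label{S:outer}
u_\pm(t)=u_\pm^\out(t)+O(\hbar t).
\end{equation}

\subsection{Derivation of Eqs.~\eqref{eq:general} and \eqref{eq:Phi0}}

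Split the integral in Eq.~\eqref{eq:exact} at $t=t_0/\Delta$, where $t_0=\hbar^{1/3}$. All averages have modulus at most one. For the lower part, Eqs.~\eqref{S:outer} and \eqref{S:A} give
\begin{equation}
\int_0^{t_0/\Delta}u_-u_+\frac{dt}t=\nu^2\left[\ln\frac{4\e_Ft_0}\Delta+\gamma_E\right]-\ln\Omega(\delta)+O(t_0+\hbar/t_0).
\end{equation}
Here we evaluated the local energy and the phase shift at $E_F$ instead of $E_*$, which costs only $O(\hbar\ln\hbar^{-1})$. For the upper part, Eqs.~\eqref{S:inner} and \eqref{S:smallt} give
\begin{equation}
\int_{t_0/\Delta}^\infty u_-u_+\frac{dt}t
=\int_{t_0}^\infty u_-^\inn u_+^\inn\frac{dt}t+O(\hbar/t_0^2)
=-\ln\Phi-\nu^2(\ln t_0+\gamma_E)+O(t_0+\hbar/t_0^2).
\end{equation}
The terms $\nu^2(\ln t_0+\gamma_E)$ cancel in the sum, and the total error is $O(\hbar^{1/3})$. This proves Eq.~\eqref{eq:general}.

For $r=0$, Eq.~\eqref{eq:wj} shifts the levels with even $j$ by $a$ and those with odd $j$ by $b$. The sums in Eq.~\eqref{eq:Phi} are geometric, and
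\begin{equation}
\begin{split}
u_-^\inn u_+^\inn&=\frac{\big[e^{-t/2}(e^{bt}-1)+e^{-3t/2}(e^{at}-1)\big]\big[e^{-t/2}(1-e^{-at})+e^{-3t/2}(1-e^{-bt})\big]}{(1-e^{-2t})^2}\\
&=Y\big(\tfrac a2\big)+Y\big(\tfrac b2\big)+Y\big(\tfrac{1-a}2\big)+Y\big(\tfrac{1+b}2\big)-Y\big(\tfrac12\big)-Y\big(\tfrac12-\eta\big),
\qquad Y(x)=\frac{\sinh^2xt}{\sinh^2t}.
\end{split}
\end{equation}
All six arguments lie in $(-1,1)$, and the corresponding signed sum of their squares is $\nu^2$. Applying Eq.~\eqref{S:barnes} to each term and using $\int_0^\infty(e^{-t}-e^{-2t})\,dt/t=\ln2$ gives Eq.~\eqref{eq:Phi0}. For $\eta=0$ the product reduces to $\sinh^2(\nu t/2)/\sinh^2(t/2)$, and Eq.~\eqref{S:barnes} gives $\Phi=B(\nu)$.

\end{document}
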